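# Multi-Component KP Hierarchies as Consequences of the Scalar KP Equation for One Tau-Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aratyn, Nissimov and Pacheva described the $N$-component KP hierarchy as the scalar KP hierarchy supplemented by $N-1$ infinite families of "ghost" symmetries built from eigenfunctions. We prove that the eigenfunctions, the ghost flow equations and the higher scalar KP equations can all be dropped from this description. It suffices that the generating series of second derivatives of one function, taken in the $N-1$ additional sets of times, solve the ordinary bilinear KP equation in three variables. The multi-component hierarchy then follows at a generic base point, up to signs of the time sets. We assume a nondegeneracy condition which is weaker than independence of the ghost generators, and show that it cannot be omitted.

## 1. Introduction. Background on KP Hierarchies and Squared Eigenfunction Potentials

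The Davey–Stewartson system, the two-dimensional Toda lattice and the Darboux equations of conjugate nets all belong to the multi-component Kadomtsev–Petviashvili (KP) hierarchies. These hierarchies can be formulated through matrix Lax operators, Hirota identities or free fermions [3,4], through differential Fay identities [5], and through Cauchy kernels [6].

Aratyn, Nissimov and Pacheva [1,2] found a scalar description. They take the whole one-component hierarchy, choose $N-1$ infinite families of independent eigenfunctions and adjoint eigenfunctions, and prescribe infinitely many "ghost" flows for these data. Later equivalences involve the multi-component Toda lattice [7], Lax operators with shifts [8] and direct linearization [9]. Each of these descriptions has further unknowns besides the diagonal tau-function $\tau$ and postulates their evolution. Equations for $\tau$ alone are known for parts of the hierarchy, such as the Toda lattice [10] and the Darboux system [11]. The determinantal formulas of [12] characterize $\tau$ by the existence of an auxiliary kernel.

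Here we show that it is enough to impose the KP equation in $t_1,t_2,t_3$,
$$(D_1^4+3D_2^2-4D_1D_3)\,f\cdot f=0,\tag{1}$$
on the series
$$f=\sum_{i,j\ge1}w^{i-1}w'^{\,j-1}\frac{\partial^2\tau}{\partial t^{(\beta)}_i\partial t^{(\gamma)}_j}+\frac{\delta_{\beta\gamma}\,\tau}{(w-w')^2},\qquad \beta,\gamma=2,\dots,N.\tag{2}$$
For nondegenerate $\tau$, this closed system yields the ghost generators, their flows, the off-diagonal tau-functions and the KP hierarchies in $t^{(2)},\dots,t^{(N)}$.

**Notation.** We use formal power series over a field $k$ of characteristic zero, assume $\tau(0)\ne0$, and put $F=\ln(\tau/\tau(0))$. The times of the first component are $t_1=x,t_2,\dots$, and $\partial_n=\partial/\partial t_n$.

A *point* $a=(\alpha,w_a)$ consists of a label $\alpha\in\{1,\dots,N\}$ and an indeterminate $w_a$. Different points carry independent indeterminates. We put $\delta_{ab}=1$ if the labels agree and $\delta_{ab}=0$ otherwise, and define
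$$\nabla_a=\sum_{n\ge1}w_a^{n-1}\frac{\partial}{\partial t_n^{(\alpha)}},\qquad g_{ab}=\nabla_a\nabla_bF+\frac{\delta_{ab}}{(w_a-w_b)^2}.$$
The letters $p,q,r$ denote points with labels $\ge2$. A primed point $p'$ has the same label as $p$.

We use three groups of standard facts, valid over any $\mathbb Q$-algebra of constants.

**(I) The $N$-component hierarchy** [3–6,9]. It is defined by the identities
$$\sum_\gamma\varepsilon_{\alpha\gamma}\varepsilon_{\beta\gamma}\operatorname{Res}_\lambda\lambda^{\delta_{\alpha\gamma}+\delta_{\beta\gamma}-2}e^{\xi(t^{(\gamma)}-t'^{(\gamma)},\lambda)}\tau_{\alpha\gamma}(t-[\lambda^{-1}]_\gamma)\,\tau_{\gamma\beta}(t'+[\lambda^{-1}]_\gamma)=0.\tag{3}$$
Here $\tau_{\alpha\alpha}=\tau$ and $\xi(t,\lambda)=\sum t_n\lambda^n$. The shift $[w]_\gamma=(w,w^2/2,\dots)$ acts on $t^{(\gamma)}$. The sign $\varepsilon_{\alpha\beta}$ is $1$ for $\alpha\le\beta$ and $-1$ otherwise. For points $a,b$ with labels $\alpha,\beta$, put
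$$K_{ab}=\frac{\varepsilon_{\beta\alpha}\,\tau_{\alpha\beta}(t+[w_a]_\alpha-[w_b]_\beta)}{(w_a-w_b)^{\delta_{ab}}\,\tau(t)}=\frac{\delta_{ab}}{w_a-w_b}+\text{regular}.\tag{4}$$
The regular parts at $t=0$ are the affine coordinates on Sato's Grassmannian. They may be chosen arbitrarily, and they determine the solution with $\tau(0)=1$. The differential Fay identities read
$$\nabla_cK_{ab}=-K_{ac}K_{cb}+\Big(\frac{\delta_{ac}}{w_a-w_c}+\frac{\delta_{cb}}{w_c-w_b}\Big)K_{ab},\tag{5}$$
$$g_{ab}=-K_{ab}K_{ba}.\tag{6}$$
Multiplying $\tau$ by a nonzero constant, or by the exponential of a linear form in the times, gives another diagonal tau-function.

**(II) The scalar hierarchy** [3,13]. Let $s_\nu(\partial)$ be the Schur polynomial with $t_n$ replaced by $\partial_n/n$. The regular part of (4) is $\sum a_{ij}w_a^iw_b^j$, where $a_{ij}=(-1)^js_{(i|j)}(\partial)\tau/\tau$. Up to sign, the coefficient of $s_\nu(t)$ in $\tau/\tau(0)$ is the minor of $(a_{ij}(0))$ indexed by the Frobenius coordinates of $\nu$.

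We need two kinds of quadratic expressions of the form
$$Q(f)=\det M(f)-f\,\Lambda f,\tag{7}$$
where $M(f)$ is a $2\times2$ matrix and $M,\Lambda$ are linear.

- The Fay identity $Q=0$, which is equivalent to the bilinear scalar hierarchy, has
$$M(f)_{ij}=\frac{f(t+[z_i]-[z_j'])}{z_i-z_j'},\qquad \Lambda f=\det\Big(\frac1{z_i-z_j'}\Big)f(t+[z_1]+[z_2]-[z_1']-[z_2']).$$
- The Plücker relations $Q_n=0$, $n\ge3$, follow from the hierarchy. They have $M(f)_{ij}=(-1)^js_{(i|j)}(\partial)f$ with $i\in\{0,n-2\}$, $j\in\{0,1\}$, and $\Lambda=-s_{(n-1,2)}(\partial)$. The left side of (1) is $24Q_3(f)$.

**(III) Eigenfunctions** [14]. Let $\mathcal L$ be the scalar Lax operator and $B_n=(\mathcal L^n)_+$. Eigenfunctions and adjoint eigenfunctions satisfy $\partial_n\Phi=B_n\Phi$ and $\partial_n\Psi=-B_n^*\Psi$. They exist and are unique for any prescribed restriction to the $x$-axis.

Their squared eigenfunction potential $S=S(\Phi,\Psi)$ is defined up to a constant by $\partial_nS=\operatorname{Res}(\partial^{-1}\Psi B_n\Phi\partial^{-1})$. In particular,
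$$\partial_1S=\Phi\Psi,\qquad\partial_2S=\Phi_x\Psi-\Phi\Psi_x.\tag{8}$$
For every choice of the constant, $\tau S$ is again a tau-function. Under the ghost variation $\delta F=-S(\Phi,\Psi)$, any eigenfunction $\Phi'$ satisfies
$$(\partial_n-B_n)\big(\Phi\,S(\Phi',\Psi)\big)=(\delta B_n)\Phi'.\tag{9}$$

For a solution of (3), put $o=(1,0)$. Equation (5), with $c$ of label 1, shows that $\Phi_p=K_{op}$ is an eigenfunction, that $\Psi_p=K_{po}$ is an adjoint eigenfunction, and that
$$\nabla_pF=-S(\Phi_p,\Psi_p),\qquad K_{qp}=-S(\Phi_p,\Psi_q);\tag{10}$$
see [2,6]. The Taylor coefficients of $-\Phi_p$ and $-\Psi_p$ in $w_p$ are the ghost generators of [1].

## 2. The Scalar KP Equation for Second Derivatives of the Tau-Function

Let $m=3$ or $m=\infty$, and let $\tau$ depend on $t_1,\dots,t_m$ and $t^{(2)},\dots,t^{(N)}$. We write $\mathrm{KP}_3$ for equation (1) and $\mathrm{KP}_\infty$ for the whole bilinear scalar hierarchy. We call $\tau$ an *$N$-component tau-function* if it is the diagonal tau-function of a solution of (3), restricted to $t_n=0$ for $n>m$.

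Our system is
$$L_{pq}\tau\ \text{ solves }\mathrm{KP}_m\ \text{ for all }p,q,\qquad L_{pq}=\nabla_p\nabla_q+\frac{\delta_{pq}}{(w_p-w_q)^2}.\tag{11}$$

Call the set $t^{(\beta)}$ *nondegenerate* if some finite constant linear combination of the derivatives $\partial\tau/\partial t_n^{(\beta)}$ fails to solve (1). Put $h_\beta=\partial^2F/\partial x\,\partial t_1^{(\beta)}$.

**Theorem.** *Let $N\ge2$ and $m\in\{3,\infty\}$.*

*(a) Every $N$-component tau-function satisfies (11).*

*(b) Let $\tau$ satisfy (11), with $t^{(2)},\dots,t^{(N)}$ nondegenerate. Then no $h_\beta$ vanishes identically. If all $h_\beta(0)\ne0$, there is exactly one choice of signs $\sigma_\beta=\pm1$ for which*
$$\tau(t_1,\dots,t_m;\sigma_2t^{(2)},\dots,\sigma_Nt^{(N)})$$
*is an $N$-component tau-function. The corresponding $\tau_{\alpha\beta}$, as functions of the same variables, are unique up to constant factors $c_\beta/c_\alpha$.*

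Let $R$ be the ring of all formal series in these variables, and let $\mathbb F$ be its field of fractions.

**Remark.** The condition $h_\beta(0)\neq0$ concerns only the choice of origin. It holds after a generic shift, that is, for $\tau(t+t')$ regarded as a series in $t'$ over $\mathbb F$.

For $2\times2$ matrices write $\langle X,Y\rangle=\det(X+Y)-\det X-\det Y$.

**Lemma 1.** *Let $Q$ be one of the expressions (7), and put $A=M(\tau)/\tau$. Then $Q(L_{pq}\tau)=0$ for all $p,q$ if and only if*
$$Q(\tau)=0,\qquad\det\nabla_pA=0,\qquad\det\nabla_p\nabla_qA=g_{pq}\langle\nabla_pA,\nabla_qA\rangle.\tag{12}$$
*Moreover, if $Q(\tau)=0$ and $\delta\tau=\varphi\tau$ solves the linearization of this equation, then*
$$Q(\varphi\tau)=\tau^2\det\delta A.\tag{13}$$

*Proof.* For equal labels, the fourth-order pole of $Q(L_{pq}\tau)$ at $w_p=w_q$ gives $Q(\tau)=0$. So in all cases we may use $M(\tau)=\tau A$ and $\Lambda\tau=\tau\det A$. Varying these relations gives
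$$M(\varphi\tau)=\tau(\delta A+\varphi A),\qquad\Lambda(\varphi\tau)=\tau(\langle A,\delta A\rangle+\varphi\det A),$$
and (13) follows.

Now put
$$\ell=g_{pq}+\nabla_pF\,\nabla_qF,\qquad Y=\nabla_p\nabla_qA+\nabla_pF\,\nabla_qA+\nabla_qF\,\nabla_pA.$$
Applying $L_{pq}$ to the same relations gives $L_{pq}\tau=\ell\tau$ and
$$M(L_{pq}\tau)=\tau(Y+\ell A),\qquad\Lambda L_{pq}\tau=\tau\big(\langle A,Y\rangle+\langle\nabla_pA,\nabla_qA\rangle+\ell\det A\big).$$
Hence
$$\tau^{-2}Q(L_{pq}\tau)=\det Y-\ell\,\langle\nabla_pA,\nabla_qA\rangle.$$
If this vanishes, its double pole gives $\det\nabla_pA=0$. That equation implies $\langle\nabla_pA,\nabla_p\nabla_qA\rangle=0$, and the right side reduces to $\det\nabla_p\nabla_qA-g_{pq}\langle\nabla_pA,\nabla_qA\rangle$. This proves both implications. □

For columns $u,u'$ and rows $v,v'$ of length two, and scalars $\kappa,\kappa'$, we have
$$\langle uv,u'v'\rangle=\det(u,u')\det(v,v'),\qquad\det(\kappa\,uv'+\kappa'u'v)=-\kappa\kappa'\langle uv,u'v'\rangle.\tag{14}$$

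*Proof of part (a).* It suffices to treat $m=\infty$. For the Fay form of $Q$ we have $A=(K_{a_ib_j})$, with four points of label 1. Put $u_p=(K_{a_ip})$ and $v_p=(K_{pb_j})$. By (5),
$$\nabla_pA=-u_pv_p,\qquad\nabla_p\nabla_qA=K_{pq}u_pv_q+K_{qp}u_qv_p.$$
Equations (6) and (14) now give (12). □

## 3. Recovery of the Darboux System

From now on $\tau$ satisfies the hypotheses of part (b), and $A$ is the matrix belonging to $Q_3$:
$$A=\begin{pmatrix}F_x&\frac12(\partial_2F-F_{xx}-F_x^2)\\[2pt] \frac12(\partial_2F+F_{xx}+F_x^2)&\frac13(\partial_3F-F_{xxx}-3F_xF_{xx}-F_x^3)\end{pmatrix}.\tag{15}$$
Its rows and columns are numbered $0,1$. Computations take place in the fraction field of $\mathbb F[[w_p,w_q,\dots]]$. The kernel $K$ is no longer given, and we construct it from $A$.

Since $\det\nabla_pA=0$, we can factor
$$\nabla_pA=-u_pv_p$$
over $\mathbb F[[w_p]]$. Here $u_p=(u_p^0,u_p^1)^T$ is nonzero at $w_p=0$, and $v_p=(v_p^0,v_p^1)$.

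By (13), nondegeneracy means $\langle\nabla_pA,\nabla_{p'}A\rangle\ne0$. By (14), the directions of $u_p$ and of $v_p$ therefore both depend on $w_p$. In particular all four entries are nonzero. For any two points $p,q$, the vectors $u_p,u_q$ are linearly independent, and so are $v_p,v_q$.

Expand the identity $\nabla_q(u_pv_p)=\nabla_p(u_qv_q)$ in the basis $u_av_b$, $a,b\in\{p,q\}$. This gives unique scalars $K_{pq},\theta_{pq}$ such that
$$\nabla_qu_p=-K_{qp}u_q+\theta_{qp}u_p,\qquad\nabla_qv_p=-K_{pq}v_q-\theta_{qp}v_p.\tag{16}$$
Together with (12) and (14), these equations give
$$\nabla_p\nabla_qA=K_{pq}u_pv_q+K_{qp}u_qv_p,\qquad K_{pq}K_{qp}=-g_{pq}.\tag{17}$$

**Lemma 2.** *The series $(w_p-w_q)^{\delta_{pq}}K_{pq}$ lies in $\mathbb F[[w_p,w_q]]$. When both labels equal $\beta$, its value at $w_p=w_q$ is a sign $\sigma_\beta$. Moreover, $h_\beta\ne0$.*

*Proof.* Put $d=(w_p-w_q)^{\delta_{pq}}$. By (17), the sum and the product of $dK_{pq}u_p^0v_q^0$ and $dK_{qp}u_q^0v_p^0$ lie in $\mathbb F[[w_p,w_q]]$. This ring is integrally closed, so both elements lie in it. Hence the denominator of $dK_{pq}$ is at most a monomial in $w_p,w_q$.

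By Cramer's rule in (16), $K$ and $\theta$ can also be written with denominator $\det(u_p,u_q)$. This determinant is not divisible by $w_p$, because $u_p|_{w_p=0}\ne0$ and the direction of $u_q$ varies. Likewise it is not divisible by $w_q$. So $dK_{pq}$ is regular. For equal labels, (17) shows that its value on the diagonal has square 1.

Suppose $u_p^0$ vanished at $w_p=0$. Then (16) with $q=p'$ would give $K_{p'p}|_{w_p=0}\,u_{p'}^0=0$. This is impossible, since $(w_{p'}-w_p)K_{p'p}$ is a unit. The same argument applies to $v_p^0$. Thus $h_\beta=-u_p^0v_p^0|_{w_p=0}\ne0$. □

Put $y_p=u_p^1/u_p^0=\nabla_pA_{10}/\nabla_pA_{00}$. Taking $q=p'$ and $w_{p'}\to w_p$ in (16) expresses the sign through $\tau$:
$$\nabla_py_p=-\sigma_\beta\,\partial y_p/\partial w_p.\tag{18}$$
The reflection $t^{(\beta)}\to-t^{(\beta)}$ preserves the hypotheses and reverses $\sigma_\beta$ alone. By (4) and (5), all $\sigma_\beta$ equal 1 for an $N$-component tau-function. This proves that the signs in the theorem are unique. We assume from now on that all $\sigma_\beta=1$.

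Define covariant derivatives, extended to products by the Leibniz rule:
$$\mathcal D_ru_p=(\nabla_r-\theta_{rp})u_p,\qquad\mathcal D_rv_p=(\nabla_r+\theta_{rp})v_p,\qquad\mathcal D_rK_{pq}=(\nabla_r+\theta_{rp}-\theta_{rq})K_{pq}.$$

**Lemma 3.** *For all $p,q,r$,*
$$E^r_{pq}:=\mathcal D_rK_{pq}+K_{pr}K_{rq}=0.\tag{19}$$

In the classical theory of conjugate nets, (19) follows from (16) because three tangent vectors are independent. Our vectors lie in a plane, so that argument fails, and we use the pole of $K$ instead. For a discrete relative of this setting, see the line complexes of Bobenko and Schief [15].

*Proof.* Fix $q,r$. For any point $a$ write
$$u_a=\lambda_q(a)u_q+\lambda_r(a)u_r,\qquad v_a=\mu_q(a)v_q+\mu_r(a)v_r.$$
Put $G^p=\nabla_q\theta_{rp}-\nabla_r\theta_{qp}$. Computing $[\mathcal D_q,\mathcal D_r]$ on $u_p$ and on $v_p$ by (16), we find
$$G^pu_p=E^q_{rp}u_r-E^r_{qp}u_q,\qquad G^pv_p=E^r_{pq}v_q-E^q_{pr}v_r.$$
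Therefore
$$E^r_{qp}=-G^p\lambda_q(p),\quad E^q_{rp}=G^p\lambda_r(p),\quad E^r_{pq}=G^p\mu_q(p),\quad E^q_{pr}=-G^p\mu_r(p).\tag{20}$$
The four coefficients $\lambda,\mu$ here are nonzero. Permuting $p,q,r$, we see that the six quantities $E$ of a triple are either all zero or all nonzero. Suppose they are nonzero, so that $G^p\ne0$.

Insert (17) into $\nabla_rg_{pq}=\nabla_qg_{pr}$. The terms cubic in $K$ cancel, leaving
$$E^r_{pq}K_{qp}+K_{pq}E^r_{qp}=E^q_{pr}K_{rp}+K_{pr}E^q_{rp}.$$
By (20), this is
$$\mu_q(p)K_{qp}+\mu_r(p)K_{rp}=K_{pq}\lambda_q(p)+K_{pr}\lambda_r(p).\tag{21}$$

*Case 1: two labels agree.* We may assume they are the labels of $p$ and $q$. At $w_p=w_q$ we have $\lambda_q(p)=\mu_q(p)=1$. The two sides of (21) then have residues $-1$ and $+1$, a contradiction.

*Case 2: the three labels are distinct.* Introduce the Schur complements
$$K^+_{ab}=K_{ab}-K_{aq}\lambda_q(b)-K_{ar}\lambda_r(b),\qquad K^-_{ab}=K_{ab}-\mu_q(a)K_{qb}-\mu_r(a)K_{rb}.$$
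Case 1 gives $E^q_{pp'}=E^r_{pp'}=0$. Computing $[\mathcal D_q,\mathcal D_r]K_{pp'}$ therefore yields
$$(G^p-G^{p'})K_{pp'}=E^r_{pq}K_{qp'}+K_{pq}E^r_{qp'}-E^q_{pr}K_{rp'}-K_{pr}E^q_{rp'}.$$
By (20), this is equivalent to
$$(G^p-G^{p'})K^+_{pp'}=G^p(K^+_{pp'}-K^-_{pp'}).$$
At $w_{p'}=w_p$ the right side vanishes by (21), and the left side equals $\partial G^p/\partial w_p$. Hence $G^p=G^{p'}=:G$, and consequently $K^+_{pp'}=K^-_{pp'}$.

We differentiate this last equality along $q'$. By (16), the pairs $\lambda=(\lambda_q,\lambda_r)$ and $\mu=(\mu_q,\mu_r)$ satisfy
$$\mathcal D_c\lambda(b)=-\lambda(c)K^+_{cb},\qquad\mathcal D_c\mu(a)=-K^-_{ac}\mu(c).$$
Case 1 gives $E^{q'}_{pp'}=E^{q'}_{pq}=E^{q'}_{qp'}=0$. Thus
$$\mathcal D_{q'}K^+_{pp'}=-K^+_{pq'}K^+_{q'p'}-E^{q'}_{pr}\lambda_r(p'),$$
$$\mathcal D_{q'}K^-_{pp'}=-K^-_{pq'}K^-_{q'p'}-\mu_r(p)E^{q'}_{rp'}.$$
At $w_{q'}=w_q$ the factors $K^+_{pq'}$ and $K^-_{q'p'}$ vanish. The factors $K^+_{q'p'}$ and $K^-_{pq'}$ have simple poles there, with residues $-\lambda_q(p')$ and $\mu_q(p)$. Equating the two derivatives at $w_{q'}=w_q$ and using (20), we obtain
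$$2G\,\mu_r(p)\lambda_r(p')=f_1\,\lambda_q(p')+\mu_q(p)\,f_2,$$
where $f_1$ is independent of $w_{p'}$ and $f_2$ is independent of $w_p$.

Divide by $\mu_q(p)\lambda_q(p')$ and apply $\partial^2/\partial w_p\partial w_{p'}$. The right side becomes zero. The ratios $\mu_r(p)/\mu_q(p)$ and $\lambda_r(p')/\lambda_q(p')$ depend on $w_p$ and $w_{p'}$ respectively, by nondegeneracy. Hence $G=0$, a contradiction. □

The terms containing $\theta$ cancel when a cyclic product of kernels is differentiated. Induction from (17) and (19) gives determinantal formulas of the type studied in [12]:
$$\nabla_{p_1}\cdots\nabla_{p_n}F=(-1)^{n-1}\sum_{n\text{-cycles }\pi}\ \prod_{i=1}^nK_{p_ip_{\pi(i)}},\qquad n\ge3.\tag{22}$$
By (5) and (6), the same formulas hold for every solution of (3).

## 4. Recovery of the Ghost Symmetries and of the Full Hierarchy

We now assume $h_\beta(0)\neq0$ and turn to the times of the first component. For $m=3$ we need the following extension property.

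**Lemma 4.** *Over any $\mathbb Q$-algebra, an invertible formal solution of (1) is the restriction of a tau-function of the scalar hierarchy to $t_4=t_5=\dots=0$.*

*Proof.* Equation (1) reads $3\partial_2^2F=4\partial_1\partial_3F-F_{xxxx}-6F_{xx}^2$. So $F$ is determined by the values $\partial_1^i\partial_2^j\partial_3^lF(0)$ with $j\in\{0,1\}$. It suffices to show that a tau-function of the hierarchy can realize any such values.

By (II), a value of weight $n=i+2j+3l\ge1$ is a linear form in the affine coordinates of weight $n$, plus a polynomial in those of lower weight. In view of the identity
$$\sum_{i,j}(-1)^js_{(i|j)}(t)z^iz'^j=\frac{e^{\xi(t,z)-\xi(t,z')}-1}{z-z'},$$
the coefficients of this linear form are those of the polynomial
$$(z-z')^{i-1}(z^2-z'^2)^j(z^3-z'^3)^l.$$
For fixed $n$ these polynomials vanish on $z=z'$ to the pairwise distinct orders $n-1-j-2l$. They are therefore linearly independent, and the affine coordinates can be found weight by weight. □

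Apply Lemma 4 with the other time sets as parameters. The facts in (III) then apply to $\tau$ for $m=3$ as well. After restriction they involve only $B_2$ and $B_3$, which $\tau$ itself determines.

The next lemma is a form of the known relation between pencils of tau-functions and the Schwarzian KP hierarchy [6,16]. We give a proof that covers both values of $m$.

**Lemma 5.** *There are an eigenfunction $\Phi_p$ and an adjoint eigenfunction $\Psi_p$, both units of $R[[w_p]]$, such that $\nabla_pF=-S(\Phi_p,\Psi_p)$.*

*Proof.* Put $\varphi=\nabla_pF$. Then $\varphi_x$ is a unit. On the $x$-axis choose units $\Phi_p,\Psi_p$ with
$$\frac{\partial_x\Phi_p}{\Phi_p}=\frac{\partial_2\varphi+\varphi_{xx}}{2\varphi_x},\qquad\Phi_p\Psi_p=-\varphi_x,$$
and extend them by (III). Put $\tilde\varphi=-S(\Phi_p,\Psi_p)$. By (8), the constant can be chosen so that $\varphi=\tilde\varphi$ and $\partial_2\varphi=\partial_2\tilde\varphi$ on the $x$-axis.

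Both variations $\delta F=\varphi$ and $\delta F=\tilde\varphi$ solve the linearization of (1). Both also satisfy $\det\delta A^{(n)}=0$ for $3\le n\le m$, where $A^{(n)}$ is the matrix belonging to $Q_n$. For $\varphi$ this follows from (12). For $\tilde\varphi$ it follows from (13), because $(c+\tilde\varphi)\tau$ is a tau-function for every constant $c$.

Since $\varphi_x$ is a unit, $\det\delta A^{(n)}=0$ expresses $\partial_n\varphi$ through derivatives in $t_1,\dots,t_{n-1}$. For $n=3$, (15) shows that only $\partial_2\varphi$ and $x$-derivatives of $\varphi$ occur. The linearization of (1) then expresses $\partial_2^2\varphi$ through $x$-derivatives of $\varphi$ and $\partial_2\varphi$. So the data on the $x$-axis determine the solution, and $\varphi=\tilde\varphi$. □

By (8), (15) and $\det\nabla_pA=0$, we may now use in Section 3 the factorization
$$u_p=(\Phi_p,\ \partial_x\Phi_p+F_x\Phi_p)^T,\qquad v_p=(\Psi_p,\ -\partial_x\Psi_p-F_x\Psi_p).\tag{23}$$
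The ring $R[[w_p,w_q]]$ is factorial [17], and $u_p^0,v_q^0$ are units in it. The first step in the proof of Lemma 2 therefore gives
$$K_{pq}-\frac{\delta_{pq}}{w_p-w_q}\in R[[w_p,w_q]].$$
In particular, $K$ can be evaluated at the origin of all times.

**Lemma 6.** *$K_{qp}=-S(\Phi_p,\Psi_q)$ for a suitable constant of integration.*

*Proof.* Put $e_{qp}=\partial_xK_{qp}+\Psi_q\Phi_p$ and, for fixed $q$, $H^p=\partial_x\theta_{qp}$. In (16), compare the second components with the $x$-derivatives of the first. Using (23) and $\nabla_qF_x=-\Phi_q\Psi_q$, we get
$$e_{qp}=H^p\Phi_p/\Phi_q,\qquad e_{pq}=-H^p\Psi_p/\Psi_q.\tag{24}$$
The identity $\partial_xg_{pq}=\nabla_p\nabla_qA_{00}$ and (17) give
$$e_{pq}K_{qp}+K_{pq}e_{qp}=0.\tag{25}$$

We first show that $H^p=0$. For equal labels, the left side of (25) is $H^p$ times an expression with residue 2 at $w_p=w_q$. So $H^p=0$ in this case.

For different labels, differentiate $E^q_{pp'}=0$ in $x$. Since $e_{pp'}=0$, equations (16) give
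$$(H^p-H^{p'})K_{pp'}=-e_{pq}K_{qp'}-K_{pq}e_{qp'}.$$
By (25), the right side vanishes at $w_{p'}=w_p$. Thus $H^p=:H$ is independent of $w_p$, and the right side vanishes identically.

Suppose $H\ne0$. Then (24) gives
$$\frac{K_{qp'}}{\Psi_q\Phi_{p'}}=\frac{K_{pq}}{\Psi_p\Phi_q}=:\rho,$$
where $\rho$ is independent of $w_p$ and $w_{p'}$. The first equation in (24) becomes
$$\partial_x(\rho\Psi_q)+\rho\Psi_q\,\frac{\partial_x\Phi_p}{\Phi_p}+\Psi_q=\frac H{\Phi_q}.$$
By nondegeneracy $\partial_x\Phi_p/\Phi_p$ depends on $w_p$, so $\rho=0$. But then the two equations (24) give $H=\Phi_q\Psi_q$ and $H=-\Phi_q\Psi_q$, a contradiction.

Hence $\theta_{qp}$ and $K_{qp}+S(\Phi_p,\Psi_q)$ are independent of $x$ in all cases. Apply $\nabla_q$ to $\partial_n\Phi_p=B_n\Phi_p$ and subtract (9). It follows that
$$\nabla_q\Phi_p-\Phi_qS(\Phi_p,\Psi_q)=-\big(K_{qp}+S(\Phi_p,\Psi_q)\big)\Phi_q+\theta_{qp}\Phi_p$$
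is an eigenfunction. Its two coefficients are independent of $x$, and the Wronskian of $\Phi_q,\Phi_p$ is $\det(u_q,u_p)\ne0$. So both coefficients are independent of every $t_n$. □

*End of the proof of part (b).* Use (I) to construct a solution of (3), with tau-function $\tilde\tau$ and kernel $\tilde K$, from the following data at the origin.

1. The block $(1,1)$ is the kernel of the scalar tau-function $\tau|_{t^{(2)}=\dots=t^{(N)}=0}$, extended by Lemma 4 if $m=3$.
2. The blocks with both labels $\ge2$ are the values of the $K_{pq}$ constructed above.
3. The remaining blocks are chosen so that $\tilde K_{op}=\Phi_p$ and $\tilde K_{po}=\Psi_p$ when all times except $x$ vanish.

To see that the third choice is possible, let $a=(1,z)$ and write $\tilde K_{ap}=\sum\tilde u^iz^i$ and $\tilde K_{pa}=\sum\tilde v^jz^j$. Equation (5) with $c=o$ gives
$$\partial_x\tilde u^i=\tilde u^{i+1}-a_{i0}\tilde u^0,\qquad\partial_x\tilde v^j=-\tilde v^{j+1}-a_{0j}\tilde v^0.$$
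So the $x$-derivatives of $\tilde u^0,\tilde v^0$ at the origin are related to the free data by invertible triangular systems.

Now restrict to $t^{(2)}=\dots=t^{(N)}=0$, leaving $t_1,\dots,t_m$ arbitrary. There $F=\tilde F$. The two solutions have the same $\Phi_p,\Psi_p$, by uniqueness in (III). By (10) and Lemma 6, they have the same $K_{pq}$. By (10) and Lemma 5, $\nabla_p(F-\tilde F)$ is constant.

Equations (6), (17) and (22) show that all derivatives of $F-\tilde F$ of order $\ge2$ in $t^{(2)},\dots,t^{(N)}$ vanish there. Hence $F-\tilde F$ is a linear form in the times, and $\tau$ is an $N$-component tau-function.

It remains to prove uniqueness. Two solutions of (3) with the same $\tau$ give factorizations (23) related by $u_p\to c_pu_p$, $v_p\to c_p^{-1}v_p$.

- By (23), $c_p$ is independent of $x$. By the eigenfunction equations it is then independent of all $t_n$.
- By (5), both solutions have $\theta_{qp}=\delta_{qp}/(w_q-w_p)$. So $c_p$ is independent of the other times.
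- By (4), both have the same $K_{pp'}$. So $c_p$ is independent of $w_p$.

Thus $c_p$ is a constant $c_\beta$. By (4), $\tau_{\alpha\beta}$ changes by the factor $c_\beta/c_\alpha$, where $c_1=1$. □

**Remark.** By (14) and (23), nondegeneracy means that two of the ghost generators $\Phi_j$ of each family are independent as functions of $x$, and likewise two of the $\Psi_j$. The construction in [1] starts from infinitely many independent generators.

Adding one component gives a statement about all solutions with $\tau(0)\neq0$, degenerate or not, with all their times retained.

**Corollary.** *Let $T(t^{(2)},\dots,t^{(N)})$ satisfy $T(0)\ne0$. The following are equivalent.*

1. *Up to signs of the time sets, $T$ is the diagonal tau-function of a solution of the $(N-1)$-component KP hierarchy.*
2. *$T=\tau|_{t_1=t_2=t_3=0}$ for a solution $\tau$ of (1)–(2) with all time sets nondegenerate and all $h_\beta(0)\ne0$.*

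*Proof.* Setting both copies of the first time set to zero in (3), for $\alpha,\beta\ge2$, gives the $(N-1)$-component identities. So the theorem shows that 2 implies 1.

Conversely, border the initial kernel of $T$ with the blocks $K_{ap}=K_{pa}=1+zw_p$, where $a=(1,z)$, and with any admissible block $(1,1)$. At the origin $u_p=v_p^T=(1,w_p)^T$. The resulting solution is therefore nondegenerate and has $h_\beta(0)=-1$. It satisfies (1)–(2) by part (a). □

## 5. Darboux–Bäcklund Solutions and Sharpness of the Hypotheses

For the solutions described by the theorem, (6) and (10) give
$$L_{pq}\tau=\tau\,\det\begin{pmatrix}S(\Phi_p,\Psi_p)&S(\Phi_q,\Psi_p)\\ S(\Phi_p,\Psi_q)&S(\Phi_q,\Psi_q)\end{pmatrix}.$$
So the series (2) turns out to be a two-fold binary Darboux–Bäcklund transform of $\tau$.

One-step transformations give degenerate solutions of (11). Let $\tau=\tau_0\Phi$, where $\tau_0$ is a fixed scalar tau-function and its eigenfunction $\Phi$ depends arbitrarily on $t^{(2)},\dots,t^{(N)}$. Then (11) holds by linearity. This class includes every function of $t^{(2)},\dots,t^{(N)}$ alone, so nondegeneracy cannot be omitted. Every degenerate time set is linear in the same sense.

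**Proposition.** *Let $\tau$ satisfy (11), and let $t^{(\beta)}$ be degenerate. Then the Taylor coefficients of $\tau$ in $t^{(\beta)}$ span a linear space of solutions of (1).*

*Proof.* For points of label $\beta$ we have $\langle\nabla_pA,\nabla_{p'}A\rangle=0$. By (12), also $\det\nabla_p\nabla_{p'}A=0$.

Suppose $\nabla_pA\ne0$. After transposing $A$ if necessary, we can write $\nabla_pA=-uv_p$ with $u$ independent of $w_p$. Put $d_p=\det(u,\nabla_pu)$. Symmetry of $\nabla_p\nabla_{p'}A$ in $p,p'$ and the vanishing of its determinant give
$$d_{p'}v_p=d_pv_{p'},\qquad d_{p'}\det(v_p,\nabla_{p'}v_p)=0.$$
If $d_p=0$, the direction of $u$ is independent of $t^{(\beta)}$. Otherwise the direction of $v_p$ is independent of both $w_p$ and $t^{(\beta)}$.

Let a hat denote replacement of $t^{(\beta)}$ by an independent copy. In each case, and trivially when $\nabla_pA=0$, the matrix $A-\hat A$ is singular. Hence
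$$Q_3(\tau+\hat\tau)=-\tau\hat\tau\det(A-\hat A)=0.$$
So the polar form of $Q_3$ vanishes on any two Taylor coefficients. □

For $N=2$ and $m=3$ this completes the classification at a generic base point. A series solves (1)–(2) exactly when it is a two-component tau-function up to the sign of $t^{(2)}$, or its Taylor coefficients in $t^{(2)}$ span a linear space of solutions of (1).

Two examples show that the other features of the theorem are needed.

**First derivatives do not suffice, and both signs occur.** Take $N=2$, write $s=t^{(2)}$, and let $\tau=\exp(c\sum nt_ns_n)$ with $c\ne0$. From (15),
$$\nabla_pA=c\begin{pmatrix}1\\ w_p+cs_1\end{pmatrix}\begin{pmatrix}1&w_p-cs_1\end{pmatrix}.$$
So for every $c$, both $\tau$ and $\nabla_p\tau$ solve (1), the set $s$ is nondegenerate, and $h_2=c$. On the other hand,
$$\det\nabla_p\nabla_{p'}A=c^4,\qquad g_{pp'}\langle\nabla_pA,\nabla_{p'}A\rangle=c^2.$$
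Thus (11) holds only for $c=\pm1$, and (18) gives $\sigma_2=-c$.

**The equations with $\beta\ne\gamma$ are needed.** For $N\ge3$, multiply a nondegenerate solution by $\exp(t_1^{(2)}t_1^{(3)})$. This leaves $A$ unchanged and alters $g_{pq}$ only for the labels $\{2,3\}$. By (12), exactly that mixed equation fails. By part (a), the product is not an $N$-component tau-function for any choice of signs.

## 6. Conclusions

For nondegenerate solutions, the ghost symmetry structure postulated in [1] follows from the scalar KP equation imposed on the second-derivative series (2) of one function. At a generic base point, this function determines a solution of the $N$-component hierarchy, up to signs given by (18) and constant diagonal factors. If only (1) is imposed, the higher times of the first component are frozen. If the whole scalar hierarchy is imposed on (2), all times are retained. After one auxiliary component is added, the corollary covers every multi-component solution with $\tau(0)\ne0$.

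All statements concern formal series. We have not classified the degenerate solutions of (11) for $N\ge3$ beyond the proposition of Section 5.
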